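\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\ol{\overline}
\newcommand{\Bq}{\dot{\mathcal{B}}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{\sc Isometries of Bloch spaces on homogeneous domains and of BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every surjective linear isometry between the Bloch spaces of two bounded homogeneous domains is, modulo constants, a unimodular multiple of composition with a biholomorphism. In particular, the Bloch space determines the domain. By the same method we show that the surjective linear isometries of the John--Nirenberg space BMO are induced by similarities.
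\end{abstract}

\section{Introduction}

A holomorphic function on a bounded homogeneous domain $D\subseteq\C^n$ is a Bloch function if its differential is bounded in the Bergman metric. The resulting Banach space $\B(D)$ was studied systematically by Timoney \cite{T1,T2}. Automorphisms of $D$ and unimodular scalars act isometrically on $\B(D)/\C$, and it is a natural problem to decide whether there are any other surjective isometries. The corresponding problems for Hardy and Bergman spaces were solved by Forelli \cite{Fo} and Kolaski \cite{Ko}; see \cite{FJ} for a general account and \cite{CLLL} for recent work.

For the Bloch space of the disc, Cima and Wogen \cite{CW} showed in 1980 that there are no others. Krantz and Ma \cite{KM} extended this to the unit ball of $\C^n$, and further function spaces on the ball were treated by Li and Ruan \cite{LR}. For the polydisc and for general homogeneous domains, the results that we know of assume from the outset that the isometry is an operator of a special kind, such as a composition operator, see \cite{CC,AC1}. Allen and Colonna record in the introduction of \cite{AC2} that a description of the isometries of the whole Bloch space is unknown.

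We solve this problem for surjective isometries on all bounded homogeneous domains, symmetric or not. Theorem~\ref{thm:bloch} states that each surjective linear isometry $T\colon\B(D_1)/\C\to\B(D_2)/\C$ is given by $Tf=\lambda f\circ\phi$, where $|\lambda|=1$ and $\phi\colon D_2\to D_1$ is biholomorphic. Corollary~\ref{cor:full} gives the isometries for the customary norm on $\B(D)$ itself. It follows that the Bloch space is a complete biholomorphic invariant of $D$. We do not classify nonsurjective isometries, which are plentiful even among composition operators on the disc, see \cite{AC1}.

Our second result concerns the space $\BMO(\R^n)$ of John and Nirenberg \cite{JN}. The changes of variable that act boundedly on it were studied by Reimann \cite{R} and Jones \cite{J}, and the isometric composition operators on its analytic counterpart BMOA are known, see \cite{La,Lin}. We are not aware of an earlier determination of the isometries of $\BMO(\R^n)$. In Theorem~\ref{thm:bmo} we show that the surjective linear ones are the maps $f\mapsto\lambda f\circ\phi$, with $\phi$ a similarity that preserves the class of cubes. The theorem holds for every $L^p$ mean oscillation, $1\le p<\infty$, and with the balls of an arbitrary norm in place of cubes.
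\\

Let us outline the proofs. On the ball one can work in the dual of the space of Bloch functions whose differential vanishes at the boundary, but on all other symmetric domains this space contains only the constants \cite{T2}. We use the points at which the norm is Fr\'echet differentiable. Isometries preserve these points, and the derivative at such a point is evaluation of the differential on one tangent vector of $D$. The difficulty is to show that there are enough of them, or indeed any. This is done in Theorem~\ref{thm:peak}, where we construct a function whose differential has a single nondegenerate peak, by adding traces of resolvents in Ishi's matrix model \cite{I} of the domain. It follows that the adjoint of an isometry maps tangent spaces to tangent spaces, which yields the biholomorphism. In BMO a generic point of differentiability singles out one ball, and this ball can be recovered from the directions in which the norm is locally constant. The resulting correspondence of balls comes from a homeomorphism, which we prove to be a similarity.

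\section{Preliminaries}

In this section we fix the norms and collect the facts on differentiability that are common to both proofs.

\subsection{Bloch spaces and BMO}

A bounded domain $D\subseteq\C^n$ is \emph{homogeneous} if its biholomorphic automorphisms act transitively. We give $D$ its Bergman metric, the Levi form of the logarithm of the Bergman kernel on the diagonal. For holomorphic $f,g$ and $a\in D$, let $Q_a(f,g)$ be the inner product of $df(a)$ and $dg(a)$ in the dual metric, and write $Q_a(f):=Q_a(f,f)$. The \emph{Bloch space} $\B(D)$ consists of those $f$ for which
\[
\beta_f:=\sup_{a\in D}Q_a(f)^{1/2}<\infty.
\]
Its norm is $|f(z_0)|+\beta_f$, where $z_0\in D$ is a base point. The quotient $\Bq(D):=\B(D)/\C$ is a Banach space with norm $\beta_f$. By homogeneity and the Cauchy estimates, $\beta_f\le C\norm{f}_\infty$. In particular, polynomials are Bloch functions.

Let $E\ne\{0\}$ be a finite dimensional real normed space, equipped with a Lebesgue measure. A \emph{ball} is a closed ball of positive radius, unless we call it open, and $f_B$ is the mean of $f$ over the ball $B$. For $1\le p<\infty$ put
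\[
N_B(f):=\Big(\frac1{|B|}\int_B|f-f_B|^p\Big)^{1/p}.
\]
The Banach space $\BMO_p(E)$ consists of the locally integrable functions, modulo constants, with $\norm f:=\sup_BN_B(f)<\infty$. The scalars may be real or complex. By the John--Nirenberg inequality, different values of $p$ give equivalent norms. The norm of \cite{JN} is the case $p=1$, $E=\ell^n_\infty$. A \emph{similarity} between normed spaces is an affine bijection that multiplies all distances by the same constant.

\subsection{Norms defined by a family of seminorms}

Let $X$ be a Banach space with $\norm x=\sup_{a\in P}N_a(x)$, where the $N_a$ are seminorms indexed by an open subset $P$ of a Euclidean space. Put $\Lambda_a:=\{\lambda\in X^*\colon|\lambda|\le N_a\}$ and $\Lambda:=\bigcup_a\Lambda_a$.

\begin{definition}
The family $(N_a)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] The map $a\mapsto N_a(x)$ is continuous for each $x\in X$.
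\item[(A2)] The set $\Lambda$ is norm separable.
\item[(A3)] If $\lambda_k\in\Lambda_{a_k}$ converge in norm to a functional of norm one, then $(a_k)$ is relatively compact in $P$.
\end{itemize}
\end{definition}

Suppose that $(N_a)$ is admissible. We call $x$ \emph{tight} if $\sup_{a\notin K}N_a(x)<\norm x$ for some compact $K\subseteq P$. The tight points form an open set. If $x$ is tight, then
\[
M(x):=\{a\in P\colon N_a(x)=\norm x\}
\]
is compact and nonempty. For every neighborhood $W$ of $M(x)$ we have $\sup_{a\notin W}N_a(x)<\norm x$, and therefore
\begin{equation}\label{eq:usc}
\emptyset\ne M(y)\subseteq W\quad\text{for all $y$ sufficiently close to $x$.}
\end{equation}

We call $x\ne0$ \emph{smooth} if the norm is Fr\'echet differentiable at $x$. The derivative is then $\re j(x)$, where $j(x)$ is the unique functional of norm one with $j(x)(x)=\norm x$. By \v{S}mulyan's lemma \cite[Theorem~I.1.4]{DGZ}, every sequence $(\lambda_k)$ in the dual ball with $\lambda_k(x)\to\norm x$ converges to $j(x)$ in norm. A surjective linear isometry $T$ preserves smoothness in both directions, and
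\begin{equation}\label{eq:j}
T^*j(Tx)=j(x).
\end{equation}
The second part of the next lemma is a standard category argument, cf.\ \cite{PZ}.

\begin{lemma}\label{lem:smooth}
Let $(N_a)$ be admissible. Every smooth point $x$ is tight and satisfies $j(x)\in\Lambda$. Moreover, the smooth points are residual in the set of tight points.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, for all $x$ and $a$ there is a $\lambda\in\Lambda_a$ with $\lambda(x)=N_a(x)$. If $x$ is smooth but not tight, we obtain $\lambda_k\in\Lambda_{a_k}$ with $\lambda_k(x)\to\norm x$ such that $(a_k)$ leaves every compact set. Then $\lambda_k\to j(x)$, contrary to (A3). So $x$ is tight, and choosing $a\in M(x)$ gives $j(x)\in\Lambda_a$.

For each tight $x$ choose $\lambda_x\in\Lambda$ with $\lambda_x(x)=\norm x$. Let $\eps>0$ and cover $\Lambda$ by countably many balls of radius $\eps$. By Baire's theorem, each nonempty open set of tight points contains a nonempty open set $W$ in which $\{x\colon\norm{\lambda_x-\mu}\le\eps\}$ is dense, for one of the centers $\mu$. Since $\re\lambda_x(y-x)\le\norm y-\norm x\le\re\lambda_y(y-x)$, we get
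\[
\big|\norm y-\norm x-\re\mu(y-x)\big|\le\eps\norm{y-x},
\]
first on this dense set and then for all $x,y\in W$. The union $O_\eps$ of such sets $W$ is open and dense in the tight points. At a point of $\bigcap_mO_{1/m}$ the corresponding functionals $\re\mu$ form a Cauchy sequence, whose limit is a Fr\'echet derivative of the norm.
\end{proof}

\section{Geometry of the dual ball of the Bloch space}

Let $D$ be a bounded homogeneous domain, $X:=\Bq(D)$, and $N_a:=Q_a^{1/2}$. A tangent vector $v\in T_aD=\C^n$ defines a functional $\delta_v\in X^*$ by $\delta_v(f):=df(a)v$. Our aim is to show that many of these are derivatives of the norm.

\subsection{Tangent vectors as functionals}

The differential of a polynomial can be prescribed at finitely many points. Hence nonzero tangent vectors with distinct base points give linearly independent functionals, and $\Lambda_a$ consists of the $\delta_v$ with $v\in T_aD$ of Bergman length at most one. By the Cauchy estimates, $v\mapsto\delta_v$ is norm continuous on the tangent bundle, and $a\mapsto Q_a$ is a $C^\infty$ map into the Banach space of bounded Hermitian forms on $X$.

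\begin{lemma}
The family $(N_a)_{a\in D}$ is admissible.
\end{lemma}

\begin{proof}
Only (A3) remains to be proved. We may assume that $D$ contains a closed Euclidean ball $K$ of radius $r$ about $0$. Let $v\in T_0D$ have Bergman length between $\frac12$ and $1$, and let $a\in D\setminus K$. Using the Euclidean inner product, put
\[
f(z):=\langle z,v\rangle\Big(1-\frac{\langle z,a\rangle}{\langle a,a\rangle}\Big)^2.
\]
Then $df(a)=0$ and $\delta_v(f)=\langle v,v\rangle$, and $\norm f_\infty$ is bounded independently of $v$ and $a$. So there is an $\eps>0$ such that $\norm{\delta_v-\delta_w}\ge\eps$ for all such $v$ and all $w$ based outside $K$.

Suppose that $\delta_{v_k}\in\Lambda_{a_k}$ converge to a functional of norm one. Fix $k$ such that $v_k$ has length at least $\frac12$ and $\norm{\delta_{v_k}-\delta_{v_m}}<\eps$ for $m\ge k$. If $\gamma$ is an automorphism of $D$ with $\gamma(0)=a_k$, then $a_m\in\gamma(K)$ for all $m\ge k$, because $\gamma$ acts isometrically on $X$.
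\end{proof}

\subsection{Peak functions}

\begin{definition}
A function $f\in X$ \emph{peaks} at $a$ if it is tight and $M(f)=\{a\}$. The peak is \emph{nondegenerate} if the real Hessian of $z\mapsto Q_z(f)$ at $a$ is negative definite.
\end{definition}

\begin{lemma}\label{lem:peaksmooth}
If $f$ peaks at $a$, then $f$ is smooth and $j(f)=Q_a(\cdot,f)/\norm f$.
\end{lemma}

\begin{proof}
For small $h\in X$ choose $b\in M(f+h)$. Then
\[
2\re Q_a(h,f)\le\norm{f+h}^2-\norm f^2\le2\re Q_b(h,f)+\norm h^2.
\]
By \eqref{eq:usc}, $b\to a$ as $h\to0$, so $Q_b\to Q_a$ in norm.
\end{proof}

On the polydisc, $f=z_1+\dots+z_n$ has a nondegenerate peak at $0$, as $Q_z(f)$ is a multiple of $\sum_k(1-|z_k|^2)^2$. The general case requires the structure theory of homogeneous domains and some matrix estimates, and we postpone its proof to the appendix.

\begin{theorem}\label{thm:peak}
For every bounded homogeneous domain $D$ and every $a\in D$, some Bloch function has a nondegenerate peak at $a$.
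\end{theorem}

\begin{corollary}\label{cor:open}
For each $a\in D$ there is a nonempty open convex set $O\subseteq T_aD$ such that for every $v\in O$, the functional $\delta_v$ is a positive multiple of $j(g)$ for some smooth $g\in X$.
\end{corollary}

\begin{proof}
Let $f$ have a nondegenerate peak at $a$. For all $g$ near $f$, the function $z\mapsto Q_z(g)$ is strictly concave on a fixed Euclidean ball about $a$, and this ball contains $M(g)$ by \eqref{eq:usc}. So such a $g$ peaks at $a$ as soon as $a$ is a critical point of $Q_z(g)$.

Write $Q_z(g)=\sum_{l,m}h^{lm}(z)\,\partial_lg\,\ol{\partial_mg}$, and let $v_l:=\sum_mh^{lm}(a)\ol{\partial_mg(a)}$, so that $Q_a(\cdot,g)=\delta_v$. Then $a$ is critical if and only if
\begin{equation}\label{eq:crit}
\sum_l\partial_k\partial_lg(a)\,v_l=-\sum_{l,m}\partial_kh^{lm}(a)\,\partial_lg(a)\,\ol{\partial_mg(a)}\qquad(1\le k\le n).
\end{equation}
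For $v\ne0$ the map $S\mapsto Sv$ from the complex symmetric matrices to $\C^n$ is onto, with right inverses that are locally bounded in $v$. As $f$ satisfies \eqref{eq:crit}, for every covector $\omega$ close to $df(a)$ there is a small quadratic polynomial $q$ such that $g=f+q$ satisfies \eqref{eq:crit} and $dg(a)=\omega$. The corresponding vectors $v$ fill an open set, and $\delta_v=\norm g\,j(g)$ by Lemma~\ref{lem:peaksmooth}.
\end{proof}

\section{Characterization of Bloch space isometries}

We can now prove the main result. The domains are not assumed to have the same dimension.

\begin{theorem}\label{thm:bloch}
If $D_1$ and $D_2$ are bounded homogeneous domains, then $T\colon\Bq(D_1)\to\Bq(D_2)$ is a surjective linear isometry if and only if
\[
Tf=\lambda f\circ\phi\quad\text{for all }f\in\Bq(D_1),
\]
where $|\lambda|=1$ and $\phi\colon D_2\to D_1$ is biholomorphic.
\end{theorem}

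\begin{proof}
Let $T$ be a surjective linear isometry. Fix $b\in D_2$ and let $O\subseteq T_bD_2$ be as in Corollary~\ref{cor:open}. By \eqref{eq:j} and Lemma~\ref{lem:smooth}, for each $v\in O$ there is a nonzero tangent vector $v'$ of $D_1$ with $T^*\delta_v=\delta_{v'}$. If $v,w\in O$ and $u=\frac12(v+w)$, then $\delta_{v'}+\delta_{w'}=2\delta_{u'}$. By linear independence, $v'$ and $w'$ have the same base point, which we call $\phi(b)$. Since $O$ spans $T_bD_2$, there is a linear map $A(b)\colon T_bD_2\to T_{\phi(b)}D_1$ such that
\begin{equation}\label{eq:dT}
d(Tf)(b)=df(\phi(b))\circ A(b)\quad\text{for all }f\in\Bq(D_1).
\end{equation}
Applying the same argument to $T^{-1}$ shows that $\phi$ is a bijection and that each $A(b)$ is invertible. In particular, the dimensions agree.

For a coordinate function $z_k$, the holomorphic form $d(Tz_k)$ is the $k$-th row of $A$, so it vanishes nowhere. By \eqref{eq:dT} we have $d(T(z_k^2))=2\phi_k\,d(Tz_k)$. Hence $\phi$ is holomorphic, and so biholomorphic. Replacing $T$ by $f\mapsto(Tf)\circ\phi^{-1}$, we may assume that $D_1=D_2$ and that $\phi$ is the identity.

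For every linear form $\ell$ on $\C^n$ we now have $d(T(\ell^2))=2\ell\,d(T\ell)$. Taking the exterior derivative gives $d\ell\wedge d(T\ell)=0$, that is, $\ell\circ A(b)$ is a multiple of $\ell$. As $\ell$ is arbitrary, $A(b)=\lambda(b)I$ for a holomorphic function $\lambda$. Then $T^*\delta_v=\lambda(b)\delta_v$ for $v\in T_bD_2$, so $|\lambda(b)|=1$ and $\lambda$ is constant. Thus $Tf=\lambda f$ by \eqref{eq:dT}.

The converse follows from the biholomorphic invariance of the Bergman metric.
\end{proof}

\begin{corollary}\label{cor:full}
Let $D_1$ and $D_2$ be bounded homogeneous domains with base points $a_1$ and $a_2$. Then $T\colon\B(D_1)\to\B(D_2)$ is a surjective linear isometry if and only if
\[
Tf=\mu f(a_1)+\lambda\big(f\circ\phi-f(\phi(a_2))\big)\quad\text{for all }f\in\B(D_1),
\]
where $|\lambda|=|\mu|=1$ and $\phi\colon D_2\to D_1$ is biholomorphic.
\end{corollary}

\begin{proof}
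We have $\B(D)=\C\oplus_1\Bq(D)$, with $\Bq(D)$ identified with the functions vanishing at the base point. Recall that a projection $\Pi$ is an \emph{$L$-projection} if $\norm x=\norm{\Pi x}+\norm{x-\Pi x}$ for all $x$. Any two $L$-projections commute, and so each is determined by its range, see \cite[Section~I.1]{HWW}.

Suppose that $\Pi$ is an $L$-projection of rank one on $\Bq(D)$. Then $I-2\Pi$ is a surjective isometry, say $f\mapsto\lambda f\circ\phi$, and $\phi$ is not the identity. Choose $b_1,b_2$ such that $b_1,b_2,\phi(b_1),\phi(b_2)$ are distinct, and nonzero $v_k\in T_{b_k}D$. The two functionals $2\Pi^*\delta_{v_k}=\delta_{v_k}-\lambda\delta_{d\phi(v_k)}$ are linearly independent, a contradiction.

A rank one $L$-projection on $\B(D)$ commutes with the one onto $\C$, so its range either equals $\C$ or lies in $\Bq(D)$. We have just excluded the second case. Hence a surjective linear isometry respects the two summands, and Theorem~\ref{thm:bloch} applies. The converse is clear.
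\end{proof}

\begin{corollary}
Two bounded homogeneous domains are biholomorphic if and only if their Bloch spaces are linearly isometric.
\end{corollary}

\section{Isometries of BMO}

Fix $1\le p<\infty$ and let $X:=\BMO_p(E)$. We identify the set $P$ of balls with $E\times(0,\infty)$. Statements such as ``$f$ is constant on $B$'' are meant almost everywhere, and $C_c$ denotes the continuous functions of compact support.

\subsection{Recovering balls from the norm}

\begin{lemma}\label{lem:bmoadm}
The family $(N_B)$ is admissible, and every nonzero function in $C_c$ is tight.
\end{lemma}

\begin{proof}
Condition (A1) is clear. If $f\in C_c$, then $N_B(f)\to0$ as $B$ leaves every compact subset of $P$, which proves the last assertion. Let $s:=\min\{2,p/(p-1)\}$, with $s=2$ if $p=1$. Each element of $\Lambda_B$ is integration against a function of mean zero in $L^s(B)$. For a fixed ball these functions form a separable space, which embeds continuously in $X^*$ by the John--Nirenberg inequality. Exhausting $E$ by a sequence of balls gives (A2).

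For (A3), let $\eta$ be a Lipschitz cutoff that equals $1$ on $B$ and vanishes outside the concentric double $2B$, obtained from a fixed function by translation and dilation. We recall the standard estimate $\norm{\eta(f-f_B)}\le C\norm f$. To check it, let $B$ be the unit ball, $f_B=0$, and $\norm f\le1$. On balls of radius greater than $1$ use $\norm{\eta f}_{L^p}\le C$. If $B'$ has center $x$ and radius $r\le1$ and meets $2B$, use $|f_{B'}|\le C\log(2/r)$ and
\[
\eta f-\eta(x)f_{B'}=\eta(f-f_{B'})+(\eta-\eta(x))f_{B'}.
\]
Mollification does not increase the norm, so there are $f_k\in C_c$ with $\norm{f_k}\le C\norm f$ and $N_B(f-f_k)\to0$. Hence $\norm\lambda\le C\norm{\lambda|_{C_c}}$ for all $\lambda\in\Lambda$, and so for all $\lambda$ in the norm closure of $\Lambda$. If $\lambda_k\in\Lambda_{B_k}$ converge in norm and a subsequence of $(B_k)$ leaves every compact set, then the limit vanishes on $C_c$ and is therefore zero.
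\end{proof}

We call $f\in X$ \emph{diffuse} if all its level sets are null sets, and \emph{regular} if it is both smooth and diffuse.

\begin{lemma}\label{lem:regular}
The diffuse functions are residual in $X$. If $f$ is regular, then $M(f)$ consists of a single ball $B(f)$, and $j(f)$ is integration against an integrable function supported in $B(f)$. Every ball is of the form $B(f)$.
\end{lemma}

\begin{proof}
Let $B_m$ be the ball of radius $m$ about $0$, and let $A_m$ be the set of $f$ that are constant on a subset of $B_m$ of measure at least $1/m$. Suppose that $f_k\to f$ and that $f_k=c_k$ on such a set $S_k$. We may assume that $f_k\to f$ in $L^1(B_m)$ and almost everywhere on $B_m$. Then $(c_k)$ is bounded, so we may assume that it converges, and $f$ is constant on $\limsup_kS_k$. Thus $A_m$ is closed. If $g$ is bounded and diffuse, then level sets of $f+tg$ for different $t$ meet in null sets, so $f+tg\in A_m$ for only finitely many $t$. Hence each $A_m$ is nowhere dense, which proves the first statement.

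Let $f$ be regular and $B\in M(f)$, and put $u:=|f-f_B|^{p-2}\,\ol{(f-f_B)}$. By H\"older's inequality and the uniqueness of $j(f)$,
\[
j(f)(h)=\frac{\norm f^{1-p}}{|B|}\int_Bu\,(h-h_B)=\frac{\norm f^{1-p}}{|B|}\int_B(u-u_B)\,h.
\]
We have $u\ne u_B$ almost everywhere on $B$. For $p>1$ this holds because $f$ is diffuse. For $p=1$ we have $|u|=1$, while $|u_B|<1$ because $f-f_B$ has mean zero and so cannot have constant argument. Thus $B$ is the support of the density of $j(f)$, and is unique. Finally, regular functions exist by Lemmas~\ref{lem:smooth} and~\ref{lem:bmoadm}, and we can translate and dilate them.
\end{proof}

We say that $h\in X$ is a \emph{flat direction} at $f$ if there is a $\delta>0$ such that $\norm{g+th}=\norm g$ whenever $\norm{g-f}\le\delta$ and $-\delta\le t\le\delta$. This notion is preserved by surjective linear isometries.

\begin{lemma}\label{lem:flat}
Let $f$ be regular. If $h$ is constant on a neighborhood of $B(f)$, then $h$ is a flat direction at $f$. If $h$ is a flat direction at $f$, then $h$ is constant on $B(f)$.
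\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:usc}. Let $h$ be a flat direction and $B:=B(f)$. If $g$ is near $f$ and $B'\in M(g)$, then
\begin{equation}\label{eq:flat}
N_{B'}(g\pm\delta h)\le N_{B'}(g).
\end{equation}
For $p>1$ take $g=f$; the strict convexity of $L^p$ gives $N_B(h)=0$.

Let $p=1$. Since $|\alpha+\beta|+|\alpha-\beta|\ge2\max\{|\alpha|,|\beta|\}$ for all scalars, \eqref{eq:flat} implies
\begin{equation}\label{eq:flat1}
\delta|h-h_{B'}|\le|g-g_{B'}|\quad\text{almost everywhere on }B'.
\end{equation}
Let $x$ be an interior point of $B$ that is a Lebesgue point of $f$ and $h$, and put
\[
\eta_k(y):=\min\Big\{1,\ \frac1k\log^+\frac1{k\norm{y-x}_E}\Big\},\qquad g_k:=f+(f_B-f(x))\eta_k.
\]
The function $\eta_k$ is continuous, $\eta_k(x)=1$, and its support shrinks to $x$. As $\log\norm{\cdot}_E$ belongs to BMO and truncation at most doubles the norm, $g_k\to f$ in $X$. Choose $B_k\in M(g_k)$. Then $B_k\to B$ by \eqref{eq:usc}, so $(g_k)_{B_k}\to f_B$ and $h_{B_k}\to h_B$. Evaluating \eqref{eq:flat1} at the Lebesgue point $x$ gives $\delta|h(x)-h_{B_k}|\le|f_B-(g_k)_{B_k}|$ for large $k$. Hence $h(x)=h_B$.
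\end{proof}

\subsection{The homeomorphism induced by an isometry}

Let $T\colon\BMO_p(E)\to\BMO_p(F)$ be a surjective linear isometry, and let $\G_T$ be the set of $f$ such that $f$ and $Tf$ are both regular. By Lemmas~\ref{lem:smooth} and~\ref{lem:regular}, the sets $\G_T$ and $T(\G_T)$ are dense in the tight points of the respective spaces.

\begin{lemma}\label{lem:theta}
There is a homeomorphism $\theta\colon E\to F$ that maps every ball onto a ball, such that if $h$ is constant on a connected open set $O$, then $Th$ is constant on $\theta(O)$.
\end{lemma}

\begin{proof}
We call $(B(f),B(Tf))$ a \emph{pair} if $f\in\G_T$. By Lemma~\ref{lem:regular} and \eqref{eq:usc}, the first members of pairs are dense among the balls of $E$, and the second members are dense among those of $F$. By Lemma~\ref{lem:flat}, every pair $(B,B')$ satisfies
\begin{equation}\label{eq:local}
\begin{aligned}
h\text{ is constant near }B&\implies Th\text{ is constant on }B',\\
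Th\text{ is constant near }B'&\implies h\text{ is constant on }B.
\end{aligned}
\end{equation}
Let $(B_1,B_1')$ and $(B_2,B_2')$ be pairs with $B_1\subseteq B_2^\circ$. By \eqref{eq:local}, a function that is constant near $B_2'$ is constant on $B_1'$. Testing with bump functions gives $B_1'\subseteq B_2'$. In the same way, $B_1'\subseteq(B_2')^\circ$ implies $B_1\subseteq B_2$.

Given $x\in E$, choose pairs $(B_k,B_k')$ with $x\in B_{k+1}\subseteq B_k^\circ$ and with the radii of $B_k$ tending to zero. The balls $B_k'$ decrease to a point or a ball. In the latter case the interior of that ball contains the second member of a pair, whose first member would lie in every $B_k$. This is impossible, so the intersection is a point $\theta(x)$. If $(B,B')$ is any pair with $x\in B^\circ$, then $B_k\subseteq B^\circ$ for large $k$, so $\theta(x)\in B'$. Hence $\theta$ is well defined and continuous, and $\theta(B)\subseteq B'$ for every pair. Symmetrically, there is a continuous $\phi\colon F\to E$ with $\phi(B')\subseteq B$. Since $\phi(\theta(x))\in B_k$ for all $k$, and likewise in the other order, $\phi=\theta^{-1}$.

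Thus $\theta(B)=B'$ for every pair. By density and continuity, $\theta$ maps every ball onto a ball. If $h$ is constant on $O$, then $Th$ is locally constant on $\theta(O)$ by \eqref{eq:local}, which proves the last claim.
\end{proof}

In particular, $E$ and $F$ have the same dimension $n$. When $n\ge2$ the shape of the balls already determines $\theta$.

\begin{lemma}\label{lem:high}
If $n\ge2$, then $\theta$ is a similarity and there is a unimodular $\lambda$ such that $Tf=\lambda f\circ\theta^{-1}$ for all $f\in C_c$.
\end{lemma}

\begin{proof}
The norm of $E$ is differentiable on a dense set, so its derivatives span $E^*$. Choose a basis $\ell_1,\dots,\ell_n$ such that $\ell_k$ is the derivative at a unit vector $x_k$. If $\ell_k(y)=t$, then the open balls with center $y\mp rx_k$ and radius $r$ increase to the half-spaces $\{\ell_k<t\}$ and $\{\ell_k>t\}$ as $r\to\infty$. The images of these half-spaces are therefore disjoint open convex sets with dense union, so they are the two sides of a hyperplane. Different values of $t$ give disjoint, hence parallel, hyperplanes. Thus
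\[
m_k\circ\theta=\theta_k\circ\ell_k
\]
for functionals $m_k\in F^*$ of norm one and homeomorphisms $\theta_k$ of $\R$. The $m_k$ separate the points of $F$.

Let $s(x,r)$ be the radius of the image of the ball with center $x$ and radius $r$. Applying $m_k$ to this image gives
\[
|\theta_k(\ell_k(x)+r)-\theta_k(\ell_k(x)-r)|=2s(x,r)\qquad(1\le k\le n).
\]
Since $n\ge2$ and the $\ell_k(x)$ vary independently, $s(x,r)$ does not depend on $x$. So each $\theta_k$ is affine, and hence so is $\theta$. An affine bijection that maps balls onto balls is a similarity.

We may now assume that $E=F$ and that $\theta$ is the identity. The complement of a ball is connected, so for $f\in C_c$ the class $Tf$ has a representative $Sf$ that vanishes outside every ball containing the support of $f$. The map $S$ is linear, and partitions of unity show that $Sf$ vanishes outside the support of $f$. If $f$ is supported in $B$, then $Sf=0$ on $2B\setminus B$, so $|(Sf)_{2B}|\le C\norm{Sf}$. As $\norm{Sf}=\norm f\le2\norm f_\infty$, we obtain
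\begin{equation}\label{eq:L1}
\int|Sf|\le C|B|\,\norm f_\infty.
\end{equation}
If $\eta\in C_c$ equals $1$ on an open ball, then $S\eta$ equals a constant $\lambda$ on that ball. The constant does not depend on $\eta$, because $S$ does not enlarge supports. Since any two balls lie in a third, it does not depend on the ball either.

Let $f\in C_c$ and let $B$ be a ball centered at $x$. Choose $\eta\in C_c$ supported in $2B$ with $0\le\eta\le1$ and $\eta=1$ on $B$. On $B$ we have $Sf=\lambda f(x)+S(\eta(f-f(x)))$, so \eqref{eq:L1} gives
\[
\frac1{|B|}\int_B|Sf-\lambda f(x)|\le C\sup_{2B}|f-f(x)|.
\]
Lebesgue's differentiation theorem yields $Sf=\lambda f$, and $|\lambda|=1$ as $T$ is an isometry.
\end{proof}

On the line every homeomorphism preserves balls, and we need a different argument.

\begin{lemma}\label{lem:line}
The conclusion of Lemma~\ref{lem:high} also holds if $n=1$.
\end{lemma}

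\begin{proof}
We may assume that $E=F=\R$ and that $\theta$ is increasing. Let $H_x$ be the indicator function of $(x,\infty)$. Its norm is
\[
\gamma:=\max_{0\le t\le1}\big(t(1-t)^p+(1-t)t^p\big)^{1/p},
\]
and every indicator function has norm at most $\gamma$. By Lemma~\ref{lem:theta}, $TH_x=\lambda(x)H_{\theta(x)}$ with $|\lambda(x)|=1$.

Using long intervals we see that $\norm{H_x+H_y}=2\gamma$, so $\lambda(x)H_{\theta(x)}+\lambda(y)H_{\theta(y)}$ has norm $2\gamma$. Rescale a maximizing sequence of intervals to $I=[0,1]$ and pass to a subsequence. This gives $s,t\in[0,1]$ with $N_I(\lambda(x)H_s+\lambda(y)H_t)=2\gamma$. Then $s,t\in(0,1)$, and equality holds in Minkowski's inequality for $\lambda(x)(H_s-(H_s)_I)$ and $\lambda(y)(H_t-(H_t)_I)$. These functions therefore have the same argument, and their values near $1$ show that $\lambda(x)=\lambda(y)$. Dividing $T$ by this constant, we may assume that $TH_x=H_{\theta(x)}$ for all $x$. By uniform approximation with step functions, $Tf=f\circ\theta^{-1}$ for $f\in C_c$.

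It remains to show that $\theta$ is affine on every interval $[u,v]$. After composing with an affine map we may assume that $\theta$ fixes $u$ and $v$. Suppose that $\theta(x)\ne x$ for some $x\in(u,v)$. The orbit $x_k:=\theta^k(x)$, $k\in\mathbb Z$, is monotone, and its two ends converge to fixed points $a<b$. All the functions
\[
f_k:=H_a-H_{x_k}-H_b=T^kf_0
\]
have the same norm. As $x_k\to b$ they converge in $L^p_{\mathrm{loc}}$ to $H_a-2H_b$, so this norm is at least $2\gamma$. On the other hand, on an interval shorter than $b-x_k$, one of $\pm f_k$ is an indicator function. On every other interval $I$ we have
\[
N_I(f_k)\le\gamma+2\Big(\frac{x_k-a}{b-x_k}\Big)^{1/p}.
\]
Letting $x_k\to a$ shows that the norm is at most $\gamma$, a contradiction.
\end{proof}

\subsection{Characterization of BMO isometries}

Since $C_c$ is not dense in BMO, one more step is needed.

\begin{theorem}\label{thm:bmo}
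If $E$ and $F$ are nonzero finite dimensional normed spaces and $1\le p<\infty$, then $T\colon\BMO_p(E)\to\BMO_p(F)$ is a surjective linear isometry if and only if
\[
Tf=\lambda f\circ\phi\quad\text{for all }f\in\BMO_p(E),
\]
where $|\lambda|=1$ and $\phi\colon F\to E$ is a similarity.
\end{theorem}

\begin{proof}
Maps of this form are clearly surjective isometries. By Lemmas~\ref{lem:high} and~\ref{lem:line}, it therefore suffices to show that a surjective linear isometry $T$ of $X=\BMO_p(E)$ that fixes $C_c$ pointwise is the identity.

Let $f\in\G_T$. By \eqref{eq:j}, the functionals $j(f)$ and $j(Tf)$ agree on $C_c$. Both are given by integrable densities, so they are equal. Let $h\in X$ and $k:=Th-h$. Then $j(Tf)(k)=j(f)(h)-j(Tf)(h)=0$. It follows that $\norm{g+tk}\ge\norm g$ for all $t\in\R$ and all $g\in T(\G_T)$, and by density for all tight $g$. If $g+tk$ is tight too, the reverse inequality holds for the same reason. As the tight points form an open set, $k$ is a flat direction at each of them. By Lemmas~\ref{lem:regular} and~\ref{lem:flat}, $k$ is constant on every ball. Hence $Th=h$.
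\end{proof}

\begin{corollary}
The surjective linear isometries of $\BMO(\R^n)$, defined by cubes with sides parallel to the axes, are the maps $Tf(x)=\lambda f(rAx+b)$, where $|\lambda|=1$, $r>0$, $b\in\R^n$, and $A$ is a signed permutation matrix. For Euclidean balls the same holds with $A$ orthogonal. In general, $\BMO_p(E)$ and $\BMO_p(F)$ are linearly isometric if and only if $E$ and $F$ are.
\end{corollary}

\subsection*{Appendix: proof of Theorem~\ref{thm:peak}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Every bounded homogeneous domain $D$ is biholomorphic to a homogeneous Siegel domain \cite{VGP}. We use Ishi's matrix realization of the latter \cite{I}, which builds on work of Xu and is also presented in \cite{IY}. It provides positive integers $\nu_0,\dots,\nu_r$, real subspaces $\mathcal V_{kl}\subseteq\R^{\nu_k\times\nu_l}$ for $1\le l<k\le r$, and complex subspaces $\mathcal W_k\subseteq\C^{\nu_k\times\nu_0}$ for $1\le k\le r$, possibly zero, with the properties below. Put $\nu:=\nu_1+\dots+\nu_r$ and define three sets of block matrices:
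\begin{itemize}
\item $\mathcal Z$ consists of the real symmetric $\nu\times\nu$ matrices whose diagonal blocks are scalar and whose $(k,l)$ block lies in $\mathcal V_{kl}$ for $l<k$;
\item $\mathcal W$ consists of the $\nu\times\nu_0$ matrices $U$ whose $k$-th block row $U_k$ lies in $\mathcal W_k$;
\item $\mathcal L$ consists of the block lower triangular matrices $L$ with $L_{kk}=t_kI$, $t_k>0$, and $L_{kl}\in\mathcal V_{kl}$.
\end{itemize}
Then $\Phi(U,U'):=\frac12(UU'^*+\ol{U'}U^t)$ lies in $\mathcal Z_\C$ for $U,U'\in\mathcal W$. We have $L\mathcal ZL^t=\mathcal Z$ and $L\mathcal W=\mathcal W$ for $L\in\mathcal L$, and each positive definite element of $\mathcal Z$ equals $LL^t$ for some $L\in\mathcal L$. Finally, $D$ is biholomorphic to
\[
\mathcal D:=\{(Z,U)\in\mathcal Z_\C\times\mathcal W\colon\im Z-\Phi(U,U)>0\}.
\]
The constant in $\Phi$ is immaterial, since we may rescale $U$. Note that $\Phi(U,U)=\re(UU^*)$. Real and imaginary parts are taken entrywise, and $\norm\cdot$ denotes the Hilbert--Schmidt norm of a matrix.

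\begin{theorem*}
For every bounded homogeneous domain $D$ and every $a\in D$, some Bloch function has a nondegenerate peak at $a$.
\end{theorem*}

\begin{proof}
By biholomorphic invariance it suffices to consider $\mathcal D$ and the point $o:=(iI,0)$. Let $Z^{(j)}$ be the upper left corner of $Z$ formed by the first $j$ block rows and columns. We will show that, for small $\eps>0$, we can take
\[
f:=\sum_{j=1}^r\eps^jf_j,\qquad f_j(Z,U):=4\tr\big((Z^{(j)}+iI)^{-1}\big).
\]

\emph{The Bergman metric at $o$.} Given $(Z,U)\in\mathcal D$, write $Y:=\im Z-\Phi(U,U)=LL^t$ with $L\in\mathcal L$. The affine map
\[
\gamma(v,u):=\big(LvL^t+\re Z+2i\Phi(Lu,U)+i\Phi(U,U),\ Lu+U\big)
\]
is an automorphism of $\mathcal D$ with $\gamma(o)=(Z,U)$. Factoring $L$ into a unipotent and a diagonal element of $\mathcal L$, we see that its Jacobian determinant is $\prod_kt_k^{s_k\nu_k}$ for certain constants $s_k>0$. So the logarithm of the Bergman kernel at $(Z,U)$ is $-\sum_ks_k\nu_k\log t_k^2$, up to an additive constant. We have
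\[
\nu_kt_k^2=\tr Y_{kk}-\sum_{l<k}\norm{L_{kl}}^2,\qquad L_{kl}=Y_{kl}+O(\norm{Y-I}^2).
\]
At the point $(iI+v,u)$ this gives, up to terms of third order,
\[
-\nu_k\log t_k^2=-\tr\im v_{kk}+\tfrac12\norm{\im v_{kk}}^2+\sum_{l<k}\norm{\im v_{kl}}^2+\norm{u_k}^2.
\]
Hence the squared Bergman length of $(v,u)\in T_o\mathcal D$ is
\[
\frac14\sum_ks_k\Big(\norm{v_{kk}}^2+2\sum_{l<k}\norm{v_{kl}}^2+4\norm{u_k}^2\Big).
\]
For a complex symmetric $\nu\times\nu$ matrix $\xi$ and a $\nu\times\nu_0$ matrix $\eta$, define the seminorms
\[
d_k:=\frac{|\tr\xi_{kk}|}{\nu_k},\qquad b_k:=\frac1{\sqrt{\nu_k}}\Big(2\sum_{l<k}\norm{\xi_{kl}}^2+\norm{\eta_k}^2\Big)^{1/2}.
\]
As the blocks $v_{kk}$ are scalar, the Cauchy--Schwarz inequality shows that the covector $(v,u)\mapsto\tr(\xi v)+2i\tr(\eta^tu)$ has squared length at most
\begin{equation}\label{eq:dual}
\sum_kc_k(d_k^2+b_k^2),\qquad c_k:=4\nu_k/s_k.
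\end{equation}
Equality holds if all $b_k$ vanish.

\emph{The differentials of the $f_j$.} Put $R:=(Z+iI)^{-1}$, which is symmetric, and $V:=L^{-1}\ol U$. Since $df_r=-4\tr(R^2dZ)$, the covector $d(f_r\circ\gamma)(o)$ has the above form with
\[
\xi=-4L^tR^2L,\qquad\eta=\xi V.
\]
Because $L$ is lower triangular, the same formulas hold for $f_j$ if all matrices are truncated to their first $j$ blocks and $\xi,\eta$ are padded with zeros. Let $d_{jk}$ and $b_{jk}$ be the resulting values of $d_k$ and $b_k$. They vanish for $k>j$. For $k\le j$ put $e_{jk}:=1-d_{jk}$. At $(Z,U)=o$ we have $e_{jk}=b_{jk}=0$. We claim that $0\le e_{jk}\le1$ everywhere, and that
\begin{align}
b_{jk}^2&\le4e_{jk}\qquad(k\le j),\label{eq:a}\\
d_{jj}^2+b_{jj}^2&\le1-\tfrac15e_{jj}+5\nu\sum_{l<j}e_{jl},\label{eq:b}\\
2\sum_k\nu_ke_{rk}&\ge\rho(Z,U):=\norm w^2+\tr\big((\im Z)^{-1}\Phi(U,U)\big),\label{eq:c}
\end{align}
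where $w:=(Z+iI)^{-1}(Z-iI)$.

To prove the claim, fix $j$ and work with the truncated matrices. Put
\[
G:=L^t(\im Z)^{-1}L=(I+\re(VV^*))^{-1},\qquad A:=2RLG^{-1/2}.
\]
Then $G$ is real, $0<G\le I$, and $AA^*=4R(\im Z)R^*=I-ww^*$. So $A$ is a contraction, and
\[
\xi=-(AG^{1/2})^t(AG^{1/2}).
\]
The $m$-th diagonal entry of $\xi$ is bounded in modulus by the squared length of the $m$-th column of $AG^{1/2}$. With $g_k:=\nu_k^{-1}\tr G_{kk}$, it follows that
\[
d_{jk}\le g_k\le1,\qquad\sum_k\nu_kd_{jk}\le\norm A^2=\tr I-\norm w^2.
\]
Since $\tr(I-G)=\tr((\im Z)^{-1}\Phi(U,U))$, these inequalities for $j=r$ give \eqref{eq:c}.

Next, $VV^*\le2\re(VV^*)$ implies $\xi\xi^*+\frac12\eta\eta^*\le\xi G^{-1}\xi^*\le G$. Take the trace of the $k$-th diagonal block and use $\norm{\xi_{kk}}^2\ge\nu_kd_{jk}^2$ to get
\begin{equation}\label{eq:row}
\sum_{l\ne k}\norm{\xi_{kl}}^2+\tfrac12\norm{\eta_k}^2\le\nu_k(g_k-d_{jk}^2)\le2\nu_ke_{jk}.
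\end{equation}
This proves \eqref{eq:a}. It also gives $\norm{\eta_j}^2\le2\nu_jg_j$ and, as $\xi$ is symmetric, $\norm{\xi_{jl}}^2\le2\nu_le_{jl}$ for $l<j$. Moreover,
\[
\norm{\eta_j}^2\le\norm\eta^2\le\norm{G^{1/2}V}^2=\tr(I-G)\le\nu_j(1-g_j)+\sum_{l<j}\nu_le_{jl}.
\]
Since $\min\{2g_j,1-g_j\}\le\min\{\frac23,e_{jj}\}$, we obtain
\[
d_{jj}^2+b_{jj}^2\le(1-e_{jj})^2+\min\{\tfrac23,e_{jj}\}+5\nu\sum_{l<j}e_{jl}.
\]
The quantity $(1-e)^2+\min\{\frac23,e\}$ is at most $1-\frac13e$ for $0\le e\le\frac23$, and at most $\frac79$ for $\frac23\le e\le1$. This proves \eqref{eq:b}.

\emph{Adding the functions.} By \eqref{eq:dual}, its equality case at $o$, and the triangle inequality for $d_k$ and $b_k$,
\[
Q_{(Z,U)}(f)-Q_o(f)\le\sum_kc_k\sum_{j,m\ge k}\eps^{j+m}\big(d_{jk}d_{mk}+b_{jk}b_{mk}-1\big).
\]
The expression in parentheses is symmetric in $j$ and $m$. By \eqref{eq:a} and \eqref{eq:b} it is at most
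\[
\begin{cases}
-\frac15e_{kk}+5\nu\sum_{l<k}e_{kl}&\text{if }j=m=k,\\[2pt]
-e_{jk}+4\sqrt{e_{jk}e_{kk}}\le-\frac12e_{jk}+8e_{kk}&\text{if }j>m=k,\\[2pt]
2e_{jk}+2e_{mk}&\text{if }j,m>k.
\end{cases}
\]
Insert these bounds and collect the terms containing a given $e_{jk}$, $k\le j$. The negative ones have total coefficient at most $-\frac15c_k\eps^{j+k}$. Each positive one has a coefficient $O(\eps^{j+k+1})$, with constants independent of $(Z,U)$. Fix $\eps$ so small that all the total coefficients are negative. By \eqref{eq:c} there is a $c>0$ such that
\[
Q_{(Z,U)}(f)\le Q_o(f)-c\,\rho(Z,U)\quad\text{for all }(Z,U)\in\mathcal D.
\]
In particular, $f$ is a Bloch function. If $\rho(Z,U)\to0$, then $w\to0$, so $Z\to iI$ and then $U\to0$. Hence $f$ peaks at $o$. Near $o$ we have $\rho(Z,U)\ge c'(\norm{Z-iI}^2+\norm U^2)$ with $c'>0$, so the peak is nondegenerate.
\end{proof}

\end{document}
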